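\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\Push}{\textup{Push}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Closed geodesics on periodic translation surfaces]{Existence of closed geodesics on periodic translation surfaces is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
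We show that no algorithm can decide whether a $\Z^d$-periodic square-tiled surface has a closed geodesic, or whether a given regular point lies on one. This remains true when $d$ and the compact quotient are fixed, and the covers are unramified and have no drift. In particular, the length of the shortest closed geodesic has no computable bound.
We also construct a single periodic surface on which the illumination problem is undecidable, and a compact flat surface on which one cannot decide whether some closed geodesic survives a given deformation of the holonomy.
The proofs use the intersection form of a curve of genus three to make the homology classes of closed geodesics compute squares, together with the negative solution of Hilbert's tenth problem.
\end{abstract}
\maketitle

\section{Introduction}

A translation surface is obtained by gluing Euclidean polygons along parallel sides, and its closed geodesics model the periodic trajectories of polygonal billiards. Among the first things to ask about such a surface are whether it has a closed geodesic, and whether there is one through a prescribed point. In this paper, geodesics are always required to avoid the singularities.

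For compact surfaces, these questions are well understood. Masur \cite{Mas} showed that closed geodesics exist in a dense set of directions (see also \cite{BGKT}), and Vorobets \cite{Vor} bounded the length of the shortest one explicitly in terms of the genus and the area. Nguyen-Pan-Su \cite{NPS} proved that all but finitely many regular points lie on a closed geodesic, and that such a point lies on closed geodesics in a dense set of directions. The exceptional points are studied further in \cite{ADJZ}. In the same spirit, Leli\`evre-Monteil-Weiss \cite{LMW} proved that a point illuminates all but finitely many other points. For rational points on a compact square-tiled surface, all these questions can be decided by listing a finite $\SL(2,\Z)$-orbit.

Many billiards unfold not to compact surfaces but to infinite abelian covers of them. The wind-tree model unfolds to a $\Z^2$-cover of a compact translation surface \cite{DHL}. Its closed geodesics were studied by Hubert-Leli\`evre-Troubetzkoy \cite{HLT} and counted by Pardo \cite{Par}. The unfolding of an irrational polygon is also an infinite abelian cover, of the double of the polygon, with deck group acting by rotations. One would therefore like to have a criterion telling which abelian covers have closed geodesics. We will see that there is no effective criterion, even for covers of one square-tiled surface.

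Let $(X,\omega)$ be a compact translation surface, and let $\varphi: H_1(X;\Z)\to\Z^d$ be a homomorphism of rank $d$. We write $X_\varphi$ for the associated unramified cover of $X$, and call it a \emph{$\Z^d$-periodic translation surface}. We say that $\varphi$ has \emph{no drift} if $\int_X\varphi_i\wedge\omega=0$ for each of its coordinates $\varphi_i\in H^1(X;\Z)$. This means that the mean displacement of the straight line flow on $X_\varphi$ vanishes in every direction, as it does in the wind-tree model (see \cite{HW}).

Our main result is

\begin{maintheorem}\label{thm:undec}
There exist an integer $d$, a compact square-tiled surface $X$ and a regular point $p\in X$ with the following properties. As $\varphi:H_1(X;\Z)\to\Z^d$ ranges over the homomorphisms of rank $d$ with no drift,
\begin{enumerate}[(i)]
\item no algorithm decides whether $X_\varphi$ has a closed geodesic;
\item no algorithm decides whether the preimages of $p$ in $X_\varphi$ lie on closed geodesics;
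\item no computable function of $\varphi$ bounds the length of the shortest closed geodesic of $X_\varphi$ whenever there is one.
\end{enumerate}
\end{maintheorem}

In fact, a linear pencil of covers can exhibit any behavior that is not excluded by logic. Note that the set of $n$ for which the $n$-th member of such a pencil has a closed geodesic is always recursively enumerable.

\begin{maintheorem}\label{thm:univ}
Let $E\subset\N$ be a recursively enumerable set with at least two elements. There exist an integer $d$, a compact square-tiled surface $X$, a regular point $p\in X$, and homomorphisms $\varphi,\psi:H_1(X;\Z)\to\Z^d$ with no drift, such that for every $n\in\N$ the homomorphism $\varphi_n=\varphi+n\psi$ has rank $d$, and
\begin{enumerate}[(i)]
\item if $n\notin E$, then $X_{\varphi_n}$ has no closed geodesic;
\item if $n\in E$, then every preimage of $p$ in $X_{\varphi_n}$ lies on infinitely many simple closed geodesics, whose directions are dense in $\mathbb{RP}^1$.
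\end{enumerate}
\end{maintheorem}

Recall that a point \emph{illuminates} another if they are joined by a geodesic segment. For this question, one surface is enough.

\begin{maintheorem}\label{thm:illum}
There exist a periodic square-tiled surface and a regular point $\tilde p$ on it such that no algorithm decides, given a deck transformation $h$, whether $\tilde p$ illuminates $h\cdot\tilde p$.
\end{maintheorem}

Our last theorem concerns compact surfaces with irrational holonomy. The usual way to find closed geodesics on them is to start from a surface with rational holonomy and to look for a closed geodesic that survives perturbation (see \cite{Hoo,Sch} for billiards). Let $Y$ be a compact half-translation surface with nontrivial holonomy, and let $\theta\in H^1(Y;\R)$. Then $Y$ can be deformed into flat surfaces $Y_t$, with the same cone angles, whose holonomy is that of $Y$ multiplied by $e^{it\theta}$ (see Section~\ref{sec:stable}). A closed geodesic of $Y$ is \emph{$\theta$-stable} if, for all small $t$, it is homotopic in the complement of the cone points to a closed geodesic of $Y_t$.

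\begin{maintheorem}\label{thm:stable}
There exists a compact half-translation surface $Y$ with nontrivial holonomy such that no algorithm decides, given a class $\theta\in H^1(Y;\R)$ with algebraic periods, whether $Y$ has a $\theta$-stable closed geodesic.
\end{maintheorem}

\begin{remark}
The rank $d$ in our construction is large, and we obtain nothing for $\Z$-covers or $\Z^2$-covers. Nor do we settle whether every polygon has a periodic billiard trajectory. A positive answer, valid for all compact flat cone surfaces, has been announced by Forni \cite{For}. Our results neither use nor contradict that statement, since Theorem~\ref{thm:stable} only concerns the closed geodesics of $Y_t$ that come from $Y$.
\end{remark}

Undecidability in dynamics and in geometric optics is usually proved by simulating a machine along one trajectory \cite{Moo,RTY}. The mechanism here is different. Each rational direction on our surfaces can be analyzed by a finite computation, and the difficulty lies in the search over all directions. Three ingredients of the proof have known precedents. Lifting the motion of a point through a cover branched over three other points is the method of \cite{DDH,EMc}. The genus three curve and the monodromy used in Section~\ref{sec:square} belong to the families studied in \cite{DM,Thu}. Encoding Diophantine equations by unipotent matrices is familiar from the theory of equations in nilpotent groups (see \cite{DLS} and the references therein).

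\subsection*{Outline}
The necessary background is collected in Section~\ref{sec:background}. A closed geodesic of $X$ lifts to a closed geodesic of $X_\varphi$ exactly when $\varphi$ vanishes on it. So we may impose any \emph{linear} equations on the homology class of a closed geodesic, and the task is to turn these into polynomial equations.

\begin{enumerate}
\item The nonlinearity comes from simplicity. The lifts of a simple closed curve to a cyclic cover are disjoint, so their homology classes satisfy a quadratic equation. In Section~\ref{sec:square} we find a cover of the sphere for which this equation, combined with linear ones, cuts out the parabola $\{(1,x,x^2)\}$. Every integer point of the parabola is attained by pushing one marked point around the others.

\medskip

\item In Section~\ref{sec:construction} we place many copies of this cover over one flat sphere, so that they share the moving point. The copies can be controlled independently by affine maps, and affine maps send geodesics to geodesics. Further covers of genus one supply the constant $1$ and eliminate all unwanted geodesics.

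\medskip

\item In Section~\ref{sec:solutions} we show that the closed geodesics satisfying our linear equations exist precisely when a given Diophantine system has a solution. The main theorems are deduced in Sections~\ref{sec:proofs} and~\ref{sec:stable}.
\end{enumerate}

\section{Background}\label{sec:background}

\subsection{Periodic surfaces}\label{sec:periodic}
A closed geodesic is \emph{primitive} if it is not a multiple of a shorter one. On a translation or half-translation surface, a primitive closed geodesic is simple, and it lies in a cylinder of parallel closed geodesics that are homologous to it.

Let $\varphi$ be a homomorphism from $H_1(X;\Z)$ to a rational vector space. Its image is free abelian, and is the deck group of $X_\varphi$. As this group has no torsion, the primitive closed geodesics of $X_\varphi$ are exactly the lifts of the primitive closed geodesics $\gamma$ of $X$ with $\varphi(\gamma)=0$.

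\subsection{Point pushing}\label{sec:push}
We refer to \cite[Chapters 2 and 4]{FM} for the following facts. Let $S$ be a sphere, $F\subset S$ a finite set, and $y\in S\setminus F$. Given a loop $w$ in $S\setminus F$ based at $y$, take an isotopy of $S$ that starts at the identity, fixes $F$, and drags $y$ along $w$. The final map defines a mapping class $\Push(w)$ of $(S,F\cup\{y\})$, which depends only on the class of $w$ in $\pi_1(S\setminus F,y)$. These classes form a group, and we call them \emph{pushes of $y$}. Pushing is compatible with forgetting points of $F$. The Dehn twist about the boundary of a disc that contains $y$ and exactly one point of $F$ is a push of $y$.

The \emph{pillowcase} is the flat sphere $\PP=(\R^2/2\Z^2)/\pm1$. Its four corners $q_0,q_1,q_2,q_3$ are the images of $(0,0),(1,0),(0,1),(1,1)$, and have cone angle $\pi$. Let $\Gamma(2)\subset\PSL(2,\Z)$ be the principal congruence subgroup of level two. It acts on $\PP$ by affine maps that fix the corners. This action identifies $\Gamma(2)$ with the pure mapping class group of $(\PP,\{q_0,\dots,q_3\})$. By the Birman exact sequence, pushing $q_0$ gives a bijection from $\pi_1(\PP\setminus\{q_1,q_2,q_3\},q_0)$ onto this group. Nontrivial loops around a single puncture correspond to parabolic matrices.

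\subsection{Cyclic covers of the sphere}\label{sec:cyclic}
Let $F\subset S$ be finite, and let $\chi:F\to\{-1,\pm i\}$ be a function whose values have product $1$. It defines a character of $\pi_1(S\setminus F)$, also denoted by $\chi$, which takes the value $\chi(x)$ on a small positive loop around $x$. Associated with $\chi$ is a closed cyclic cover of $S$ branched over $F$. More generally, finitely many such characters define a connected abelian cover, which corresponds to the intersection of their kernels. An orientation-preserving homeomorphism of $S$ that fixes every branch point preserves these characters. Hence it lifts to the cover, and its lifts commute with the deck group.

If $F$ has four points and $\chi\equiv-1$, then the cover is a torus. The next lemma is elementary.

\begin{lemma}\label{lm:torus}
Let $T\to S$ be the double cover branched over a set $F$ of four points. Let $\Delta\subset S$ be a closed disc whose boundary $\delta$ avoids $F$.
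\begin{enumerate}[(a)]
\item If $\Delta$ contains at most one point of $F$, then each component of the preimage of $\delta$ bounds a disc.
\item If $\Delta$ contains exactly two points of $F$, then $\delta$ has two closed lifts, and each of them represents a primitive class in $H_1(T;\Z)$.
\end{enumerate}
\end{lemma}

\subsection{Diophantine sets}
We will use the following theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{theorem}[\cite{Mat}]\label{thm:MRDP}
For every recursively enumerable set $E\subset\N$, there is a polynomial $f\in\Z[x_1,\dots,x_r]$ such that $E$ is the set of first coordinates of the zeros of $f$ in $\Z^r$.
\end{theorem}

By a \emph{diagonal system} in the unknowns $x_1,\dots,x_k$, we mean a finite list of equations with integer coefficients of the form
\begin{equation}\label{eq:system}
c+\sum_{j=1}^k a_jx_j+\sum_{j=1}^k b_jx_j^2=0.
\end{equation}

\begin{lemma}\label{lm:system}
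Let $E\subset\N$ be recursively enumerable and let $D\geq1$ be an integer. There is a diagonal system such that
\begin{enumerate}[(a)]
\item for every $n\in E$, the system has a solution in $\Z^k$ with $x_1=n$;
\item every solution in $(\frac1D\Z)^k$ satisfies $x_1\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be given by Theorem~\ref{thm:MRDP}. Evaluate $f$ from $x_1,\dots,x_r$ and $1$ by a sequence of additions, subtractions and multiplications, and introduce a new unknown for each intermediate result. A product $w=uv$ is expressed, using one more unknown $s$, by the equations $s=u+v$ and $2w=s^2-u^2-v^2$. Require the final result to be zero. We get a diagonal system whose rational solutions correspond to the rational zeros of $f$, with integer zeros giving integer solutions.

Choose $l$ such that $2^{2^l}>D$. For each $i\leq r$, add unknowns equal to $x_i^2,x_i^4,\dots,x_i^{2^l}$, each being the square of the previous one. Property (a) is clear. If a rational number is not an integer, then its $2^l$-th power has denominator greater than $D$. Thus a solution in $(\frac1D\Z)^k$ has $x_1,\dots,x_r\in\Z$, which proves (b).
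\end{proof}

\section{A curve of genus three that computes squares}\label{sec:square}

In this section $S$ is an oriented sphere with five marked points $y,z,a,b,c$, and
$$
\chi(y)=\chi(z)=\chi(c)=-1,\qquad \chi(a)=\chi(b)=i.
$$
Let $R\to S$ be the associated cover of degree four, and let $t$ be the deck transformation corresponding to $i$. The Riemann-Hurwitz formula gives $2g-2=-8+3\cdot2+2\cdot3$, so $R$ has genus three. The quotient $R/\langle t^2\rangle$ is the double cover of $S$ branched over $a$ and $b$, which is a sphere. Therefore $t^2=-1$ on $H:=H_1(R;\Q)$. Letting $i$ act as $t$, we regard $H$ as a vector space of dimension three over $\Q(i)$.

We call a simple closed curve in $S$ \emph{admissible} if it separates $\{y,z\}$ from $\{a,b,c\}$. Since $\chi(y)\chi(z)=1$, an admissible curve has four disjoint closed lifts to $R$.

\begin{proposition}\label{prop:square}
There is an absolute constant $D\in\N$ with the following property. Let $e_0\in H$ be the class of an oriented lift of an admissible curve $\delta_0$. Then there exist a push $P$ of $y$, and a basis $(e_0,e_1,e_2)$ of $H$ over $\Q(i)$, such that
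\begin{enumerate}[(i)]
\item for every lift $\tilde P$ of $P$ to $R$ and every $n\in\Z$,
$$
\tilde P_*^{4n}e_0=e_0+ne_1+n^2e_2;
$$
\item if an oriented lift of an admissible curve has class $e_0+xe_1+x'e_2$ with $x,x'\in\Q$, then $x\in\frac1D\Z$ and $x'=x^2$.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill

\noindent\underline{\textbf{Step 1.}} We first describe $H$ in coordinates. Let $\pi$ be the fundamental group of the five times punctured sphere. Choose standard generators with $g_ag_yg_bg_zg_c=1$. The element $g_y\cdot g_bg_zg_b^{-1}$ represents an admissible curve. Any two admissible curves differ by an orientation-preserving homeomorphism fixing the marked points, so we may assume that it represents $\delta_0$.

Consider the homomorphisms $u$ from $\pi$ to the group of affine maps of $\Q(i)$ whose linear part is $\chi$. Such a homomorphism sends $g_a,g_y,g_b,g_z$ to rotations. It is determined by their four centers, which can be chosen freely. After conjugating by a translation, we may assume that $u(g_y)$ has center $0$. Denote by $s_a,s_b,s_z$ the other three centers. Thus
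$$
u(g_y)(x)=-x,\qquad u(g_a)(x)=s_a+i(x-s_a),\qquad u(g_b)(x)=s_b+i(x-s_b).
$$

For $g\in\ker\chi$, the map $u(g)$ is a translation. Its translation vector is a linear form $v(g)$ in $(s_a,s_b,s_z)$. The homomorphism $v$ vanishes on the loops around the punctures of the cover, and it satisfies $v(hgh^{-1})=\chi(h)v(g)$ for $h\in\pi$. Hence it induces a $\Q(i)$-linear map
$$
v:H\to V,
$$
where $V$ is the three-dimensional space of linear forms in $(s_a,s_b,s_z)$. The image under $u$ of $g_bg_zg_b^{-1}$ is the half-turn about $s_b+i(s_z-s_b)$. It follows that, up to a power of $i$,
\begin{equation}\label{eq:v0}
v(e_0)=-2(1-i)s_b-2is_z.
\end{equation}

\medskip

\noindent\underline{\textbf{Step 2.}} We now construct $P$. Let $\sigma$ be the automorphism of $\pi$ that conjugates $g_a$ and $g_y$ by $g_ag_y$ and fixes the other generators. Let $\tau$ be the one that conjugates $g_y$ and $g_b$ by $g_yg_b$. They are induced by Dehn twists about curves enclosing $\{a,y\}$ and $\{y,b\}$, so both are pushes of $y$.

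Replacing $u$ by $u\circ\sigma$ moves the centers $s_a$ and $0$ by the map $u(g_ag_y):x\mapsto(1-i)s_a-ix$. Replacing $u$ by $u\circ\tau$ moves the centers $0$ and $s_b$ by the map $u(g_yg_b):x\mapsto-(1-i)s_b-ix$. Translating the center of $g_y$ back to $0$, we obtain
\begin{align*}
\sigma^*(s_a,s_b,s_z)&=\big({-i}s_a,\; s_b-(1-i)s_a,\; s_z-(1-i)s_a\big),\\
\tau^*(s_a,s_b,s_z)&=\big(s_a+(1-i)s_b,\; -is_b,\; s_z+(1-i)s_b\big).
\end{align*}
Both maps preserve $\ell=s_a-is_b$. In the coordinates $(\ell,s_b,s_z)$, we have
\begin{align*}
\sigma^*(\ell,s_b,s_z)&=\big(\ell,\; -is_b-(1-i)\ell,\; s_z-(1+i)s_b-(1-i)\ell\big),\\
(\tau^*)^{-1}(\ell,s_b,s_z)&=\big(\ell,\; is_b,\; s_z-(1+i)s_b\big).
\end{align*}
So the composition $M=\sigma^*\circ(\tau^*)^{-1}$ is given by
$$
M(\ell,s_b,s_z)=\big(\ell,\; s_b-(1-i)\ell,\; s_z-2is_b-(1-i)\ell\big).
$$
Let $P$ be the push of $y$ that induces $M$. Define $N:V\to V$ by $Nf=f\circ M-f$. By construction, $P$ has a lift $\tilde P_0$ with $v\circ(\tilde P_0)_*=(1+N)\circ v$. We have
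$$
N^3=0,\qquad N^2\ell=N^2s_b=0,\qquad N^2s_z=2i(1-i)\ell\neq0.
$$
By \eqref{eq:v0}, $N^2v(e_0)\neq0$. Hence $v(e_0),Nv(e_0),N^2v(e_0)$ form a basis of $V$. These vectors lie in the image of $v$, so $v$ is an isomorphism. We use it to identify $H$ with $V$.

Any lift of $P$ differs from $\tilde P_0$ by a power of $t$, so its fourth power acts on $H$ as $(1+N)^4$. Since
$$
(1+N)^{4n}e_0=e_0+4nNe_0+(8n^2-2n)N^2e_0,
$$
assertion (i) holds with $e_1=4Ne_0-2N^2e_0$ and $e_2=8N^2e_0$.

\medskip

\noindent\underline{\textbf{Step 3.}} It remains to prove (ii). Let $\langle\cdot,\cdot\rangle$ be the intersection form of $R$. Because $t$ preserves this form and $t^2=-1$, the $\Q$-bilinear form $\langle e,te'\rangle$ is symmetric. Put $Q(e)=\langle e,te\rangle$. The lifts of an admissible curve are pairwise disjoint, so $Q$ vanishes on the class of each of them.

Let $H_0$ be the span of $e_0,e_1,e_2$ over $\Q$. By (i), $Q$ vanishes on $e_0+ne_1+n^2e_2$ for all $n\in\Z$. Therefore, for some $\lambda\in\Q$,
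$$
Q(\xi_0e_0+\xi_1e_1+\xi_2e_2)=\lambda(\xi_1^2-\xi_0\xi_2)\qquad\text{for all }\xi_0,\xi_1,\xi_2\in\Q.
$$
Suppose that $\lambda=0$. Then $\langle H_0,tH_0\rangle=0$. As $H_0$ has odd dimension, it contains a nonzero vector $e$ with $\langle e,H_0\rangle=0$. Then $e$ is orthogonal to $H_0+tH_0=H$, which is impossible. So $\lambda\neq0$, and a class as in (ii) satisfies $x'=x^2$.

Finally, choose $D$ such that the coordinates of the elements of $H_1(R;\Z)$ in the basis $(e_0,e_1,e_2)$ belong to $\frac1D\Z[i]$. The configuration $(S,\chi,\delta_0)$ is unique up to homeomorphism. Changing the lift or the orientation of $\delta_0$ multiplies the basis by a power of $i$. Thus $D$ can be chosen once and for all.
\end{proof}

\section{Construction of the surface}\label{sec:construction}

Fix a recursively enumerable set $E\subset\N$. Let $D$ be the constant of Proposition~\ref{prop:square}, and fix a diagonal system in $k$ unknowns as in Lemma~\ref{lm:system}. Choose an odd integer $m\geq3k+3$.

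\subsection{A flat sphere}
Let $S\to\PP$ be the cyclic cover of degree $m$ that is totally ramified over $q_2$ and $q_3$, and unramified elsewhere. Then $S$ is a sphere. The preimages $o_2,o_3$ of $q_2,q_3$ have cone angle $m\pi$. Denote by $\Lambda$ and $Z$ the preimages of $q_0$ and $q_1$. Each of these sets consists of $m$ points of cone angle $\pi$.

Fix a lift $I_0\subset S$ of the horizontal side of $\PP$ that joins $q_0$ to $q_1$. Let $y\in\Lambda$ and $z\in Z$ be its endpoints.

\begin{lemma}\label{lm:discs}
Every primitive closed geodesic $\delta$ of $S$ bounds a disc $\Delta$ such that $\Delta\cap(\Lambda\cup Z)$ either consists of one point of $\Lambda$ and one point of $Z$, or is equal to $\Lambda$.
\end{lemma}

\begin{proof}
The curve $\delta$ is a component of the preimage of a simple closed geodesic of $\PP$. The latter bounds a disc containing $q_0$ and exactly one other corner $q_j$. If $j=1$, this disc contains no branch point, and its preimage consists of $m$ discs of the first kind. If $j=2$ or $3$, its preimage is a single disc of the second kind.
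\end{proof}

Let $G=\pi_1(S\setminus(Z\cup\{o_2,o_3\}),y)$. The next lemma says that any push of $y$ can be carried out by an affine map.

\begin{lemma}\label{lm:affine}
For every $w\in G$, there is an affine homeomorphism $h_w$ of $S$ that preserves $\Lambda$, fixes $y$, $o_2$, $o_3$ and every point of $Z$, and represents $\Push(w)$. The derivatives of the maps $h_w$ form a subgroup of finite index in $\PSL(2,\Z)$.
\end{lemma}

\begin{proof}
Project $w$ to a loop in $\PP\setminus\{q_1,q_2,q_3\}$ based at $q_0$. By Section~\ref{sec:push}, there is an isotopy of $\PP$ fixing $q_1,q_2,q_3$ that drags $q_0$ along this loop (up to homotopy) and ends at an affine map. The cover $S\to\PP$ is branched only over $q_2$ and $q_3$, so the isotopy lifts to an isotopy of $S$ starting at the identity. The lifted isotopy fixes $o_2$, $o_3$ and every point of $Z$, and drags $y$ along $w$. Let $h_w$ be its final map. The last assertion holds because $G$ has index $m$ in $\pi_1(\PP\setminus\{q_1,q_2,q_3\},q_0)$.
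\end{proof}

\subsection{The covers}
Choose pairwise disjoint subsets $F_0,F_1,\dots,F_k$ of $Z\setminus\{z\}$, where $F_0$ has two points and the others have three. We consider the following covers of $S$:
\begin{itemize}
\item the torus $R_0$, which is the double cover branched over $\{y,z\}\cup F_0$;
\item for $1\leq j\leq k$, the genus three cover $R_j$ of Section~\ref{sec:square}, with $F_j$ in the role of $\{a,b,c\}$;
\item for each four-point set $K\subset\Lambda\cup Z$ that does not contain both $y$ and $z$, the torus $T_K$, which is the double cover branched over $K$.
\end{itemize}
Let $Y'\to S$ be the connected abelian cover defined by the characters of $R_0,\dots,R_k$. Let $Y\to S$ be the one defined by the characters of all the covers above. Fix covering maps $Y\to Y'\to R_j$ and $Y\to T_K$ over $S$. For a class $\gamma\in H_1(Y;\Q)$, we write $[\gamma]_j$ and $[\gamma]_K$ for its images in the homology of $R_j$ and $T_K$.

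Being a cover of $\PP$ branched over the corners, $Y$ is a half-translation surface tiled by unit squares. We call the preimages of the corners \emph{vertices}. The cover $Y\to S$ has ramification index two over $y$ and $z$, two or four over the other points of $\Lambda\cup Z$, and one over $o_2$ and $o_3$. Consequently:
\begin{itemize}
\item the points of $Y$ over $y$ and $z$ are regular;
\item $Y$ has no point of cone angle $\pi$;
\item $Y$ has points of cone angle $m\pi$, so its holonomy is nontrivial.
\end{itemize}
Fix a point $p\in Y$ over $y$, and let $p'$ be its image in $Y'$.

Let $\gamma$ be a primitive closed geodesic of $Y$. After moving it slightly in its cylinder, we may assume that it avoids the vertices. It then covers a primitive closed geodesic $\delta$ of $S$. We say that $\gamma$ is \emph{good} if $\delta$ bounds a disc that meets $\Lambda\cup Z$ exactly in $\{y,z\}$.

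\begin{lemma}\label{lm:good}
A primitive closed geodesic $\gamma$ of $Y$ is good if and only if $[\gamma]_K=0$ for all $K$. In this case $\gamma$ covers $\delta$ twice, and for $0\leq j\leq k$ the class $\frac12[\gamma]_j$ is represented by an oriented lift of $\delta$ to $R_j$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not good, and let $\Delta$ be the disc given by Lemma~\ref{lm:discs}. Choose two points of $\Delta\cap(\Lambda\cup Z)$, taking them in $\Lambda$ if $\Delta$ is of the second kind. This pair is not $\{y,z\}$. Add two points of $Z\setminus\{z\}$ lying outside $\Delta$. The resulting set $K$ does not contain both $y$ and $z$, and meets $\Delta$ in exactly two points. By Lemma~\ref{lm:torus}(b), $[\gamma]_K\neq0$.

Suppose now that $\gamma$ is good. The disc in the definition contains at most one point of each $K$, so $[\gamma]_K=0$ by Lemma~\ref{lm:torus}(a). The characters of the $R_j$ take the value $1$ on $\delta$. Those of the $T_K$ take the values $\pm1$, and the value is $-1$ when $K$ contains $y$. Thus the monodromy of $\delta$ has order two in $Y$ and is trivial in each $R_j$, which gives the second assertion.
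\end{proof}

\subsection{Geodesics through the point $p$}
Let $I$ be a saddle connection of $S$ from $y$ to $z$. All the vertices of $Y$ lying over $I$ are regular. Hence the component of the preimage of $I$ that contains $p$ is a closed geodesic. We denote it by $\gamma(I)$. It is good, since the nearby parallel geodesics cover the boundary of a thin neighborhood of $I$. Fix an orientation of $\gamma_0:=\gamma(I_0)$.

Let $\Gc$ be the group generated by the maps $h_w$ of Lemma~\ref{lm:affine}. Its elements fix all the branch points of $Y'\to S$, so they lift to $Y'$. Let $\Gc'$ be the group of their lifts that fix $p'$. Every element of $\Gc$ has such a lift, because the deck group acts transitively on the fiber over $y$. An element $g\in\Gc'$ descends to each $R_j$. It also descends to $S$, where it maps $I_0$ to a saddle connection $gI_0$ from $y$ to $z$.

\begin{lemma}\label{lm:transport}
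For every $g\in\Gc'$, the geodesic $\gamma(gI_0)$ can be oriented so that
$$
[\gamma(gI_0)]_j=g_*[\gamma_0]_j\qquad\text{for }0\leq j\leq k.
$$
\end{lemma}

\begin{proof}
In the cover $Y'\to S$, the points $y$ and $z$ have the same monodromy, which has order two. So for any saddle connection $I$ from $y$ to $z$, the component $c(I)$ of its preimage through $p'$ is a circle made of two copies of $I$. By Lemma~\ref{lm:good}, $\gamma(I)$ is made of four copies of $I$, so it covers $c(I)$ twice. Since $g$ fixes $p'$, it maps $c(I_0)$ onto $c(gI_0)$. The lemma follows.
\end{proof}

\subsection{The linear equations}\label{sec:forms}
By Lemmas~\ref{lm:torus} and~\ref{lm:good}, the class $f_0=\frac12[\gamma_0]_0$ is primitive in $H_1(R_0;\Z)$. Complete it to a basis $(f_0,f_1)$. For $1\leq j\leq k$, apply Proposition~\ref{prop:square} to $R_j$ and $e_{j0}=\frac12[\gamma_0]_j$. We obtain a push $P_j$ of $y$ in $(S,\{y,z\}\cup F_j)$ and a basis $(e_{j0},e_{j1},e_{j2})$. For $\gamma\in H_1(Y;\Q)$, write
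\begin{align*}
\tfrac12[\gamma]_0&=\kappa(\gamma)f_0+\kappa'(\gamma)f_1,\\
\tfrac12[\gamma]_j&=\xi_{j0}(\gamma)e_{j0}+\xi_{j1}(\gamma)e_{j1}+\xi_{j2}(\gamma)e_{j2}.
\end{align*}
The forms $\kappa,\kappa'$ take values in $\Q$, and the forms $\xi_{j0},\xi_{j1},\xi_{j2}$ in $\Q(i)$. Let $W\subset H_1(Y;\Q)$ be the subspace defined by the following $\Q$-linear equations:
\begin{enumerate}[(L1)]
\item $[\gamma]_K=0$ for all $K$;
\item $\kappa'=0$;
\item $\xi_{j0}=\kappa$ and $\Im\xi_{j1}=\Im\xi_{j2}=0$ for $1\leq j\leq k$;
\item $c\kappa+\sum_ja_j\Re\xi_{j1}+\sum_jb_j\Re\xi_{j2}=0$ for each equation \eqref{eq:system} of the diagonal system.
\end{enumerate}
Finally, put $\nu=\Re\xi_{11}$.

\section{Closed geodesics and solutions of the system}\label{sec:solutions}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:main}\hfill
\begin{enumerate}[(i)]
\item Let $\gamma$ be a primitive closed geodesic of $Y$ whose class lies in $W$. Then, for one of its two orientations, $\kappa(\gamma)=1$ and $\nu(\gamma)\in E$.
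\item Let $n\in E$. Then there are primitive closed geodesics $\gamma$ through $p$ whose classes lie in $W$ and satisfy $\kappa(\gamma)=1$ and $\nu(\gamma)=n$. Their directions are dense in $\mathbb{RP}^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(i)} By (L1) and Lemma~\ref{lm:good}, $\gamma$ is good. By Lemmas~\ref{lm:torus} and~\ref{lm:good}, $(\kappa(\gamma),\kappa'(\gamma))$ is a primitive integer vector. So (L2) gives $\kappa(\gamma)=\pm1$, and we orient $\gamma$ so that $\kappa(\gamma)=1$.

For $1\leq j\leq k$, the class $\frac12[\gamma]_j$ is represented by a lift of a curve separating $\{y,z\}$ from $F_j$. By (L3), it has the form $e_{j0}+x_je_{j1}+x'_je_{j2}$ with $x_j,x_j'\in\Q$. Proposition~\ref{prop:square}(ii) shows that $x_j\in\frac1D\Z$ and $x_j'=x_j^2$. Now (L4) says that $(x_1,\dots,x_k)$ solves the diagonal system. By Lemma~\ref{lm:system}(b), $\nu(\gamma)=x_1\in E$.

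\medskip

\noindent\textbf{(ii)} The group $G$ has a free basis consisting of one simple loop around each puncture other than $z$. For $0\leq j\leq k$, consider the natural map from $G$ to
$$
G_j=\pi_1(S\setminus(\{z\}\cup F_j),y).
$$
It sends the loops around the points of $F_j$ to a free basis of $G_j$, and kills the other basis elements.

Let $1\leq j\leq k$. Since the sets $F_l$ are disjoint, there is a word $w_j$ in the loops around $F_j$ whose image in $G_j$ defines the push $P_j$, and whose image in $G_l$ is trivial for $l\neq j$. Let $g_j\in\Gc'$ be a lift of $h_{w_j}$. On $R_j$, the map $g_j$ induces a lift of $P_j$. On $R_l$, for $l\neq j$, it induces a map isotopic to a deck transformation. Therefore $g_j^4$ acts trivially on $H_1(R_l;\Q)$ for all $l\neq j$, including $l=0$.

By Lemma~\ref{lm:system}(a), the system has a solution $(x_1,\dots,x_k)\in\Z^k$ with $x_1=n$. Put
$$
g=g_1^{4x_1}\cdots g_k^{4x_k},\qquad\gamma=\gamma(gI_0).
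$$
By Lemma~\ref{lm:transport} and Proposition~\ref{prop:square}(i), $\gamma$ can be oriented so that
$$
\tfrac12[\gamma]_0=f_0,\qquad\tfrac12[\gamma]_j=e_{j0}+x_je_{j1}+x_j^2e_{j2}\quad(1\leq j\leq k).
$$
Thus (L2), (L3) and (L4) hold, and we have $\kappa(\gamma)=1$ and $\nu(\gamma)=n$. As $\gamma$ is good, (L1) holds too.

It remains to prove the density of the directions. Let $\mathcal K\subset\Gc'$ be the normal subgroup of elements that act trivially on the homology of $R_0,\dots,R_k$. For every $g'\in\mathcal K$, the geodesic $\gamma(g'gI_0)$ has the same properties as $\gamma$.

Let $w\in G$ be the basis element that goes around $o_2$. It is trivial in every $G_j$. So the fourth power of a lift of $h_w$ belongs to $\mathcal K$, and it has parabolic derivative. Since $\mathcal K$ is normal in $\Gc'$, the set of directions fixed by parabolic elements of $\mathcal K$ is invariant under a subgroup of finite index in $\PSL(2,\Z)$. Hence this set is dense in $\mathbb{RP}^1$. If $g'\in\mathcal K$ is parabolic, the direction of $(g')^lgI_0$ tends to the direction fixed by $g'$ as $l\to\infty$. This completes the proof.
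\end{proof}

\section{Proofs of Theorems \ref{thm:undec}, \ref{thm:univ} and \ref{thm:illum}}\label{sec:proofs}

Let $(X,\omega)\to Y$ be the holonomy double cover. It is a connected square-tiled translation surface. It is branched only over the points of cone angle $m\pi$, so the regular points of $X$ are exactly the preimages of the regular points of $Y$. A closed geodesic of $Y$ has trivial holonomy. Hence the primitive closed geodesics of $X$ are exactly the lifts of those of $Y$, and they project homeomorphically onto them. We still denote by $p$ one of the two preimages of $p$ in $X$.

The map $H_1(X;\Q)\to H_1(Y;\Q)$ is onto, so we may regard linear forms on $H_1(Y;\Q)$ as linear forms on $H_1(X;\Q)$. Such a form is invariant under the deck involution of $X\to Y$, while $\omega$ is anti-invariant. It follows that it has no drift.

Choose a surjective linear map $\Psi:H_1(Y;\Q)\to\Q^{d-1}$ with kernel $W$. This defines the integer $d$.

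\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Put $\varphi=(\Psi,\nu)$ and $\psi=(0,-\kappa)$. Multiply both by the same positive integer, so that they take values in $\Z^d$ on $H_1(X;\Z)$. For a primitive closed geodesic $\gamma$ of $Y$, we have
$$
\varphi_n(\gamma)=0\quad\Longleftrightarrow\quad\gamma\in W\ \text{ and }\ \nu(\gamma)=n\kappa(\gamma).
$$
By Proposition~\ref{prop:main}(i), such a geodesic can exist only if $n\in E$. By Proposition~\ref{prop:main}(ii), if $n\in E$ there are such geodesics through $p$ in a dense set of directions. Assertions (i) and (ii) now follow from Section~\ref{sec:periodic}.

For every $n$, the set $E$ contains some $n'\neq n$. Applying Proposition~\ref{prop:main}(ii) to $n'$, we see that $\nu-n\kappa$ does not vanish on $W$. Therefore $\varphi_n$ has rank $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Apply Theorem~\ref{thm:univ} to a recursively enumerable set $E$ that is not recursive. An algorithm as in (i) or (ii), applied to $\varphi_n$, would decide whether $n\in E$.

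The cylinders of $X$ with circumference at most $L$ can be listed effectively, together with their homology classes. Thus, given $\varphi$ and $L$, one can decide whether $X_\varphi$ has a closed geodesic of length at most $L$. A computable bound as in (iii) would then contradict (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:illum}]
Take $E$ as in the previous proof. Let $\Phi=(\Psi,\kappa,\nu)$, and consider the surface $X_\Phi$. Its deck group is the free abelian group $L=\Phi(H_1(X;\Z))\subset\Q^{d+1}$. Let $\tilde p$ be a preimage of $p$.

A geodesic segment of $X$ from $p$ to itself is a multiple of a primitive closed geodesic. Hence $\tilde p$ illuminates $h\cdot\tilde p$, for $h\in L$, if and only if $h=r\Phi(\gamma)$ for some integer $r\geq1$ and some oriented primitive closed geodesic $\gamma$ through $p$.

Put $h_n=(0,1,n)$. Suppose that $h_n=r\Phi(\gamma)$. Then $\gamma\in W$, so Proposition~\ref{prop:main}(i) gives $r=\kappa(\gamma)=1$ and $n\in E$. Conversely, if $n\in E$, then Proposition~\ref{prop:main}(ii) provides a geodesic through $p$ with $\Phi(\gamma)=h_n$. Thus $n\in E$ if and only if $h_n\in L$ and $\tilde p$ illuminates $h_n\cdot\tilde p$. Membership in $L$ is decidable, so illumination is not.
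\end{proof}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

We first construct the deformations mentioned in the introduction, and recall the standard criterion for stability.

\begin{lemma}\label{lm:stable}
Let $Y$ be a compact half-translation surface with nontrivial holonomy $\rho$, and let $\theta\in H^1(Y;\R)$. There is a continuous family of flat surfaces $Y_t$, defined for small $t$, with $Y_0=Y$, with constant cone angles, and with holonomy $\rho\,e^{it\theta}$. For any such family, a closed geodesic $\gamma$ of $Y$ is $\theta$-stable if and only if $\theta(\gamma)=0$.
\end{lemma}

\begin{proof}
Triangulate $Y$ by geodesic segments, with all the cone points among the vertices, and place each triangle in the plane. For each edge $e$, order the two adjacent triangles, and let $\varepsilon_e=\pm1$ be the linear part of their gluing. Represent $\theta$ by a real cocycle $(\theta_e)$ on the dual cell decomposition.

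We look for complex numbers $\zeta_e(t)$ with the following property. If we assign the vector $\zeta_e(t)$ to $e$ as a side of its first triangle, and the vector $-\varepsilon_ee^{it\theta_e}\zeta_e(t)$ to $e$ as a side of its second triangle, then the three sides of each triangle add up to zero. This is a linear system with one equation for each triangle, and $Y$ provides a solution at $t=0$.

A linear relation among the equations at $t=0$ is a family of numbers $(c_T)$, indexed by the triangles, such that $c_T=\varepsilon_ec_{T'}$ whenever $T$ and $T'$ are the two triangles along $e$. Since $\rho$ is nontrivial, all the $c_T$ vanish. So the system has full rank for small $t$, and the solution extends continuously. Gluing the new triangles gives a flat surface $Y_t$ with the required holonomy. The holonomy around each vertex does not depend on $t$, because $(\theta_e)$ is a cocycle. By continuity, the cone angles are constant.

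A closed geodesic has trivial holonomy. So if $\gamma$ is $\theta$-stable, then $e^{it\theta(\gamma)}=1$ for all small $t$, and $\theta(\gamma)=0$. Conversely, suppose that $\theta(\gamma)=0$, and move $\gamma$ off the vertices. In $Y_t$, the triangles crossed by $\gamma$ unfold to a chain that is invariant under a translation, and this chain varies continuously with $t$. At $t=0$ it contains an invariant line that avoids the vertices. The same is then true for small $t$, and this line projects to a closed geodesic homotopic to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $Y$ be the surface of Section~\ref{sec:construction}, built from a recursively enumerable set $E$ that is not recursive. The coordinates $\varphi_{n,1},\dots,\varphi_{n,d}$ of $\varphi_n$ belong to $H^1(Y;\Q)$. Choose distinct primes $l_1,\dots,l_d$, and put
$$
\theta_n=\sqrt{l_1}\,\varphi_{n,1}+\dots+\sqrt{l_d}\,\varphi_{n,d}.
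$$
The numbers $\sqrt{l_i}$ are linearly independent over $\Q$, so $\theta_n(\gamma)=0$ if and only if $\varphi_n(\gamma)=0$. By Lemma~\ref{lm:stable} and the proof of Theorem~\ref{thm:univ}, $Y$ has a $\theta_n$-stable closed geodesic if and only if $n\in E$. This proves the theorem.
\end{proof}

\end{document}
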